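\documentclass[12pt, leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\tD}{\widetilde{\mathcal{D}}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}

\title[The Gelfand--Kirillov conjecture for non-split Lie algebras]{The Gelfand--Kirillov conjecture for non-split Lie algebras and Poisson geometry of unitary coadjoint orbits}
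\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the Gelfand--Kirillov conjecture for non-split absolutely simple Lie algebras over any field of characteristic zero: it always fails. In type $\mathsf{A}$, where it is true over an algebraically closed field, we determine all semisimple forms which satisfy it. Over the real numbers the simple ones are $\fsl_n(\R)$ and $\fsl_n(\mathbb{C})$. The main case is that of quasi-split unitary Lie algebras. For these we construct, from principal minors, an obstruction to birational Darboux coordinates on the generic coadjoint orbit.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{GK66}, Gelfand and Kirillov conjectured that the skew field of fractions of the enveloping algebra of an algebraic Lie algebra is a Weyl skew field over a purely transcendental extension of the ground field. They proved this for $\fsl_n$. The first counterexamples were found by Alev, Ooms and Van den Bergh \cite{AOV}. Later Premet \cite{Pr}, using the non-rationality theorem of \cite{CKPR}, disproved the conjecture for simple Lie algebras of types $\mathsf{B}_n$ $(n\geq 3)$, $\mathsf{D}_n$ $(n \geq 4)$, $\mathsf{E}_6$, $\mathsf{E}_7$, $\mathsf{E}_8$ and $\mathsf{F}_4$ over an algebraically closed field of characteristic zero.

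Over a field which is not algebraically closed, the answer depends on the form of the Lie algebra. For example, the conjecture holds for $\fsl_2(\R)$, while it is folklore that it fails for $\su(2)$, whose Casimir element is a sum of squares. Premet's theorem applies to all forms of the types just listed, by extension of scalars. This says nothing about forms of $\fsl_n$, and we know of no earlier result for the non-compact algebras $\su(p,q)$ with $p+q\geq 3$ or $\fsl_n(\mathbb{H})$. In this paper we decide the conjecture for every non-split form.

\subsection*{Setup}
Let $k$ be a field of characteristic zero and $\g$ a semisimple Lie algebra over $k$. Write $Z(\g)$ for the centre of $U(\g)$ and $K_\g$ for its field of fractions. Let $A_N(E)$ be the $N$-th Weyl algebra over a commutative ring $E$. We call $\g$ \emph{stably Weyl} if, for some $m$ and $N$, there is an isomorphism of $K_\g$-algebras
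\begin{equation}\label{eq-stable}
\Frac\bigl(U(\g)\otimes A_m(k)\bigr) \cong \Frac A_N(K_\g).
\end{equation}
Since $K_\g$ is the centre of $\Frac U(\g)$ and is purely transcendental over $k$, the Gelfand--Kirillov conjecture for $\g$ is the assertion that \eqref{eq-stable} holds with $m=0$.

\subsection*{Non-split forms}
The following is our main result.

\begin{thm}\label{thmA}
Let $k$ be any field of characteristic zero.
\begin{enumerate}
\item The Gelfand--Kirillov conjecture fails for every non-split absolutely simple Lie algebra over $k$.
\item Let $\g$ be semisimple, with all simple ideals of $\g\otimes\bar{k}$ of type $\mathsf{A}$. Then the conjecture holds for $\g$ if and only if $\g\cong\prod_i \fsl_{n_i}(k_i)$ for some finite extensions $k_i/k$.
\end{enumerate}
\end{thm}

In particular, the conjecture fails for $\su(p,q)$ with $p+q\geq 3$, for $\fsl_n(\mathbb{H})$ and for $\mathfrak{sp}(p,q)$. This includes the de Sitter algebra $\mathfrak{so}(4,1)$ and the conformal algebra $\mathfrak{so}(4,2)$. The split forms of types $\mathsf{C}_n$ and $\mathsf{G}_2$ lie outside both Theorem~\ref{thmA} and Premet's theorem, and we make no claim about them.

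\subsection*{Borel subalgebras}
There are two separate obstructions. The first is a noncommutative version of the Lang--Nishimura argument, and is treated in Section~\ref{sec-Borel}.

\begin{thm}\label{thmB}
A semisimple Lie algebra which is stably Weyl is quasi-split.
\end{thm}

\subsection*{Poisson geometry and unitary forms}
Most of the paper concerns the quasi-split unitary algebra $\su_n(d)$ attached to a quadratic extension $k(\sqrt{d})$. For $k=\R$ these are $\su(2,1)$, $\su(2,2)$, $\su(3,2)$, and so on.

\begin{thm}\label{thmC}
Let $d\in k$ be a non-square, $n\geq 3$ and $\g=\su_n(d)$.
\begin{enumerate}
\item For no $m\geq 0$ is the Poisson field $k(\g^*\times\mathbb{A}^{2m})$ generated by Darboux coordinates over its Poisson centre.
\item The Lie algebra $\g$ is not stably Weyl.
\end{enumerate}
\end{thm}

The proof uses one rational function. Let $\Delta_{n-1}(u)$ be the characteristic polynomial of the upper left corner of size $n-1$ of a generic self-adjoint matrix, and let $\mu_1,\mu_2$ be two eigenvalues of the whole matrix. Put
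$$
\varrho=\Delta_{n-1}(\mu_1)/\Delta_{n-1}(\mu_2).
$$
For $n\geq 3$, this function is not a constant times a norm from the quadratic extension given by $\sqrt{d}$. On the other hand, in any system of Darboux coordinates, the Poisson bracket forces every prime factor of $\varrho$ to split in this extension. These two facts are incompatible. In other words, the quaternion algebra $(d,\varrho)$ is non-constant, but is unramified along the divisors of any symplectic model. We pass from part (1) to part (2) by reduction modulo a large prime, with a bound on degrees which is independent of the prime.

\begin{rem}
Reduction modulo $p$ was applied to the conjecture by Premet \cite{Pr}, and to related problems by Tikaradze \cite{Ti}. Those arguments rest on the non-rationality of a field, which we do not use. The use of the Poisson bracket on the centre together with degree bounds comes from work of Tsuchimoto \cite{Ts} and Belov-Kanel--Kontsevich \cite{BK} on endomorphisms of Weyl algebras.

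Our coordinates on $\g^*$ are those of Gelfand--Tsetlin theory, as in \cite{GKLO,KW}. The Desnanot--Jacobi identity is combined with an involution to control valuations of principal minors in \cite[\S3.4]{BPT}, and we use it for a similar purpose. The class $(d,\varrho)$ is modelled on the Brauer class of a Ch\^atelet surface \cite{CSS}. Valuations were introduced as invariants of Poisson fields in \cite{HTWZ}.
\end{rem}

\section{Notation}

\subsection{Valuations}\label{sec-val}
Let $E$ be a field. We write $x_i,\partial_i$ for the generators of $A_N(E)$, and $\deg$ for the total degree in them. Then $-\deg$ extends to a discrete valuation on $\Frac A_N(E)$. It is trivial on $E$, and its residue field is commutative and purely transcendental over $E$.

Let $v$ be a discrete valuation with value group $\Z$ on a field, with residue characteristic different from $2$, and let $d$ be a unit. We call $v$ \emph{inert} if $d$ is not a square in the residue field. In that case every non-zero norm $a^2-db^2$ has even valuation.

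\subsection{Standard Poisson fields}
We write $E(z)=E(z_1,\ldots,z_{2N})$ for the rational function field with the $E$-bilinear Poisson bracket
$$
\{f,g\}=\sum_{i=1}^N\Bigl(\frac{\partial f}{\partial z_i}\frac{\partial g}{\partial z_{N+i}}-\frac{\partial f}{\partial z_{N+i}}\frac{\partial g}{\partial z_{i}}\Bigr).
$$
The same formula defines a bracket on any separable algebraic extension of $E(z)$. The affine space $\mathbb{A}^{2m}$ always carries this bracket.

\subsection{Unitary Lie algebras}\label{sec-unitary}
Let $\kappa$ be a field of characteristic $0$ or $p>n\geq 3$, and let $d\in\kappa$ be a non-square. A bar denotes the conjugation $\sqrt d\mapsto-\sqrt d$. Put $\epsilon_i=(-1)^{i+1}$ and consider the Hermitian form $h(y,y')=\sum_i\epsilon_i y_i\bar{y}'_i$ on $\kappa(\sqrt d)^n$. Let $\g=\su_n(d)$ be the Lie algebra of the special unitary group $G$ of $h$. In characteristic zero, every non-split quasi-split form of $\fsl_n$ arises in this way.

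We identify $\g\otimes\kappa(\sqrt d)$ with $\fsl_n(\kappa(\sqrt d))$ and set $X_{ij}=\sqrt d\,(E_{ij}-\delta_{ij}/n)$. We view the $X_{ij}$ as linear functions on $\g^*$ with coefficients in $\kappa(\sqrt d)$. Then
\begin{equation}\label{eq-X}
\bar{X}_{ij}=\epsilon_i\epsilon_jX_{ji},\qquad \{X_{ij},X_{kl}\}=\sqrt d\,(\delta_{jk}X_{il}-\delta_{li}X_{kj}).
\end{equation}
The matrix $X=(X_{ij})$ identifies $\g^*$ with the space of traceless self-adjoint matrices.

\section{Borel subalgebras and valuations}\label{sec-Borel}

\subsection{Extending the centre}
Let $\g$ be semisimple over $k$, let $\B$ be its variety of Borel subalgebras, and let $\h$ be its abstract Cartan algebra. Both are defined over $k$, and $\g$ is quasi-split precisely when $\B(k)\neq\emptyset$. Using the Harish-Chandra homomorphism, set
$$
\tU=U(\g)\otimes_{Z(\g)}S(\h).
$$
Let $\tD$ be the universal sheaf of twisted differential operators on $\B$. It is the quotient of $\oo_\B\otimes U(\g)$ by the ideal generated by the nilradicals of the Borel subalgebras, so it is defined over $k$. Its generic stalk $\tD_\eta$ contains $k(\B)$, and there is a natural map $\tU\to\Gamma(\B,\tD)$. For split $\g$ the next lemma goes back to \cite{GK69}.

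\begin{lem}\label{lem-tilde}
The ring $\tU$ is a domain and $\Frac\tU=\Frac\tD_\eta$. If $\g$ is quasi-split, then this skew field is $\Frac A_{\dim\B}(k(\h^*))$.
\end{lem}

\begin{proof}
For the PBW filtrations, $\gr\tU$ is the coordinate ring of the integral scheme $Y=\g^*\times_{\h^*/W}\h^*$. Similarly, $\gr\tD$ is the direct image on $\B$ of the structure sheaf of the Grothendieck--Springer resolution $\widetilde{\g}$. Since $\widetilde\g\to Y$ is proper and birational, $\tU$ is a domain and embeds in $\tD_\eta$.

Let $L$ be a very ample line bundle on $\B$, and consider the right $\tU$-module $\mathcal{M}=\Gamma(\B,L\otimes\tD)$. Then $\gr\mathcal{M}\subset\Gamma(\widetilde\g,L)$ is finitely generated of rank at most one over $\oo(Y)$. Comparing the growth of the filtrations, we see that no two sections $s_1,s_2$ of $L$ generate a free submodule of $\mathcal{M}$ of rank two. For non-zero $s_1,s_2$ we thus have $s_1u_1=s_2u_2$ with non-zero $u_1,u_2\in\tU$, and so $s_2/s_1=u_1u_2^{-1}$. These ratios generate $k(\B)$, and $\tD_\eta$ is generated by $k(\B)$ and $\g$. This proves the first assertion.

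If $\g$ is quasi-split, then the open Bruhat cell is defined over $k$ and is an affine space. The sections of $\tD$ over it form the algebra $A_{\dim\B}(k)\otimes S(\h)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}
Tensor \eqref{eq-stable} with the finite extension $k(\h^*)$ of $K_\g$. This gives
$$
\Frac\bigl(\tU\otimes A_m(k)\bigr)\cong\Frac A_N(k(\h^*)).
$$
By Lemma~\ref{lem-tilde}, the left hand side contains the field $k(\B)$. By \S\ref{sec-val}, the right hand side has a valuation, trivial on $k$, whose residue field $k'$ is purely transcendental over $k$. Restrict this valuation to $k(\B)$. As $\B$ is proper, we obtain a $k'$-point of $\B$. Since $k$ is infinite, it can be specialized to a $k$-point. \qed

\section{Poisson geometry of unitary coadjoint orbits}\label{sec-Poisson}

In this section $\kappa$, $d$, $n$ and $\g$ are as in \S\ref{sec-unitary}, and $p\geq 0$ is the characteristic of $\kappa$. Fix $m\geq 0$ and put $F=\kappa(\g^*\times\mathbb{A}^{2m})$.

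\subsection{Principal minors}
Let $\Delta_i(u)$ be the leading principal minor of size $i$ of $u-X$. Let $B(u)$ be the minor with rows $1,\ldots,n-1$ and columns $1,\ldots,n-2,n$. By \eqref{eq-X} we have $\Delta_i\in F[u]$ and $B=B_0+\sqrt d\,B_1$ with $B_0,B_1\in F[u]$.

The polynomials $\Delta_{n-2},\Delta_{n-1},\Delta_n$ are separable and pairwise coprime. Indeed, this can be checked on a single matrix over an algebraic closure of $\kappa$, and the leading principal minors of $u-Y$, for a Hessenberg matrix $Y$, can be prescribed arbitrarily.

\begin{lem}\label{lem-minors}
Let $\gamma$ be a root of $\Delta_{n-1}$ and $w=B(\gamma)$. Then:
\begin{enumerate}
\item $B_0(\gamma)^2-dB_1(\gamma)^2=\Delta_n(\gamma)\Delta_{n-2}(\gamma)$, and in particular $w\neq0$;
\item $\{\gamma,w\}=\sqrt d\,w$;
\item if $\gamma'\neq\gamma$ is a root of $\Delta_{n-1}\Delta_{n-2}$, then $\{\gamma',\gamma\}=\{\gamma',w\}=0$.
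\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq-X}, the minor with rows $1,\ldots,n-2,n$ and columns $1,\ldots,n-1$ equals $\epsilon_{n-1}\epsilon_n\bar B=-\bar B$. The Desnanot--Jacobi identity therefore gives $\Delta_n\Delta_{n-2}\equiv B\bar B$ modulo $\Delta_{n-1}$, which is (1).

The polynomials $\Delta_{n-1}$ and $B$ are invariant under conjugation by $\operatorname{GL}_{n-2}$. Hence their coefficients Poisson commute with the $X_{ij}$ for $i,j\leq n-2$, and so with the roots of $\Delta_{n-2}$. This proves (3) for such roots.

Let $X'$ be the upper left corner of $X$ of size $n-1$. In the same way, the coefficients and roots of $\Delta_{n-1}$ commute with the entries of $X'$, and so with each other. Put $y=(X_{1n},\ldots,X_{n-1,n})^t$. Then $B(v)=-e_{n-1}^t\adj(v-X')\,y$ by Cramer's rule, and \eqref{eq-X} gives $\{\Delta_{n-1}(u),y\}=-\sqrt d\,\adj(u-X')\,y$. The resolvent identity now yields
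$$
\{\Delta_{n-1}(u),B(v)\}=-\sqrt d\;\frac{\Delta_{n-1}(u)B(v)-\Delta_{n-1}(v)B(u)}{u-v}.
$$
Setting $v=\gamma$ we get $\{\Delta_{n-1}(u),w\}=-\sqrt d\,w\,\Delta_{n-1}(u)/(u-\gamma)$. Evaluating at the roots of $\Delta_{n-1}$ proves (2) and the rest of (3).
\end{proof}

\subsection{Poles of logarithmic brackets}
Let $E$ be a field of characteristic $p$ and $\pi\in E[z]$ an irreducible polynomial. Let $L$ be a finite Galois extension of $E(z)$. If $p>0$, assume that $\deg\pi<p$ and that $[L:E(z)]$ is prime to $p$. Extend the $\pi$-adic valuation to a valuation $v$ of $L$, with $v(\pi)=1$. Write $\oo$ for its valuation ring, $\mathfrak{m}$ for the maximal ideal and $e$ for the ramification index.

\begin{lem}\label{lem-key}
Let $f,w\in L^\times$ satisfy $v(f)>0$ and $\{f,w\}/w\in\oo^\times$. Then:
\begin{enumerate}
\item $v(f)\leq1$;
\item if $g\in L^\times$ and $\{g,f\}=\{g,w\}=0$, then the integer $e\,v(g)$ is zero in $E$.
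\end{enumerate}
\end{lem}

\begin{proof}
Let $\oo_\pi\subset E(z)$ be the local ring at $\pi$. Suppose that a derivation $D$ of $E(z)$ preserves $\oo_\pi$ and $\pi\oo_\pi$. Then $Dg/g\in\oo$ for all $g\in L^\times$. If moreover $D\oo_\pi\subset\pi\oo_\pi$, then $D\oo\subset\mathfrak{m}$. To see this, pass to completions. The extension is tame, so it is obtained from an unramified extension by adjoining an $e$-th root $s$ of a uniformizer. The hypotheses on $D$ persist in the unramified extension, and $Ds/s=D(s^e)/(es^e)$ is integral. Both claims follow.

Write $D_i=\partial/\partial z_i$. By the assumption on $\deg\pi$, some $D_j\pi$ is a unit at $\pi$. Apply the above to
$$
\delta=\frac{\pi}{D_j\pi}\,D_j,\qquad D_i'=D_i-\frac{D_i\pi}{\pi}\,\delta,
$$
noting that $\delta\pi=\pi$ and $D_i'\pi=0$. We find that the vector $\dlog g=(D_ig/g)_i$ satisfies
\begin{equation}\label{eq-dlog}
\dlog g\in\nu(g)\dlog\pi+\oo^{2N},\qquad\text{where }\nu(g)=\delta g/g\in\oo.
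\end{equation}
Since $g^e$ is a unit times $\pi^{e\,v(g)}$, we also have $e\,\nu(g)\equiv e\,v(g)$ modulo $\mathfrak{m}$.

Put $\langle g,g'\rangle=\{g,g'\}/(gg')$. This is an alternating bilinear form with integer coefficients in $\dlog g$ and $\dlog g'$. Likewise, the Pfaffian
$$
\langle g_1,g_2\rangle\langle g_3,g_4\rangle-\langle g_1,g_3\rangle\langle g_2,g_4\rangle+\langle g_1,g_4\rangle\langle g_2,g_3\rangle
$$
is an alternating multilinear form with integer coefficients in the $\dlog g_i$. When we substitute \eqref{eq-dlog}, the terms in which $\dlog\pi$ occurs more than once vanish. So both expressions have valuation $\geq-1$. As $v(\langle f,w\rangle)=-v(f)$, this proves (1).

For (2), choose a coordinate $z_i$ such that $\{\pi,z_i\}$ is a unit, and let $t\in\{z_i,z_i+1\}$ be a unit. The Pfaffian of $f,w,g,t$ equals $\langle f,w\rangle\langle g,t\rangle$. Hence $v(\langle g,t\rangle)\geq v(f)-1>-1$. On the other hand, \eqref{eq-dlog} gives
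$$
\langle g,t\rangle\in\nu(g)\,\frac{\{\pi,t\}}{\pi t}+\oo.
$$
Therefore $\nu(g)\in\mathfrak{m}$, and so $e\,v(g)$ is zero in $E$.
\end{proof}

\subsection{The obstruction}

\begin{pro}\label{pro-obstruction}
There is no field $K$ of transcendence degree $n-1$ over $\kappa$ with a $\kappa$-linear Poisson embedding $F\hookrightarrow K(z)$ such that:
\begin{itemize}
\item the degree $[K(z):F]$ is finite and odd;
\item if $p>0$, then for some $M\geq1$ with $p>2n^2(n!)^2M$, the linear functions on $\g^*$ can be written over a common denominator in $K[z]$, with numerators and denominator of degree $\leq M$.
\end{itemize}
\end{pro}

\begin{proof}
Suppose that such an embedding exists. Comparing transcendence degrees gives $2N=n^2-n+2m$. When $p>0$, any polynomial of degree $\leq n$ in the $X_{ij}$, with coefficients algebraic over $K$, is a quotient of two polynomials in $z$ of degree $\leq nM$. We refer to this as the \emph{degree bound}.

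\subsubsection*{Step 1} We claim that $\Delta_n\in K[u]$. The matrix of brackets of the coordinates on $\g^*\times\mathbb{A}^{2m}$ has rank $n^2-n+2m=2N$. Hence the gradients of these coordinates with respect to $z$ span $K(z)^{2N}$. A coefficient of $\Delta_n$ Poisson commutes with $F$, so all its partial derivatives vanish. This proves the claim if $p=0$. If $p>0$ it does so too, by the degree bound.

Let $\mu_1,\ldots,\mu_n$ be the roots of $\Delta_n$, and put
$$
E=K(\mu_1,\ldots,\mu_n),\qquad F_1=F(\mu_1,\ldots,\mu_n)\subset E(z).
$$
The field $\kappa(\mu_1,\ldots,\mu_n)$ has transcendence degree $n-1$, so $E$ is algebraic over it. As $F_1/F$ is Galois, $[E(z):F_1]$ divides $[K(z):F]$ and is odd.

\subsubsection*{Step 2} We claim that, for a suitable numbering of the roots, $E(z)$ has an inert valuation which is trivial on $E$ and takes an odd value on
$$
\varrho=\Delta_{n-1}(\mu_1)/\Delta_{n-1}(\mu_2).
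$$

Let $\mu_1',\ldots,\mu_n'$ be indeterminates subject to $\sum_j\mu'_j=0$. Let $\Omega_0$ be the function field of $G\times\mathbb{A}^{2m}$ over $\kappa(\mu')$, and let $\Omega=\Omega_0(t)$. Since $G$ is geometrically integral, the $t$-adic valuation on $\Omega$ is inert. The vectors
$$
f_1=\tfrac{t+1}{2}e_1+\tfrac{t-1}{2}e_2,\quad f_2=e_3,\quad f_3=\tfrac{t-1}{2}e_1+\tfrac{t+1}{2}e_2,\quad f_j=e_j\ \ (j\geq4)
$$
form an orthogonal basis, with $h(f_1,f_1)=t$ and $h(f_2,f_2)=1$. This is where we use $n\geq3$.

Let $g\in G(\Omega_0)$ be the generic point. The matrix with eigenvectors $gf_j$ and eigenvalues $\mu_j'$ is traceless and self-adjoint, and it lies on no proper $\kappa$-subvariety of $\g^*$. It therefore defines an embedding $F_1\hookrightarrow\Omega$, and we number the roots so that $\mu_j\mapsto\mu_j'$. Now $\Delta_{n-1}(u)/\Delta_n(u)$ is the last diagonal entry of $(u-X)^{-1}$. Taking residues gives
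$$
\Delta_{n-1}(\mu_j)=\epsilon_n\,\Delta_n'(\mu_j)\,\frac{(gf_j)_n\overline{(gf_j)_n}}{h(f_j,f_j)}.
$$
So $\varrho$ has odd $t$-adic valuation. After normalization, the restriction of this valuation to $F_1$ is inert, is trivial on $\kappa(\mu_1,\ldots,\mu_n)$, and is odd on $\varrho$.

As $[E(z):F_1]$ is odd, this valuation has an extension to $E(z)$ with odd ramification index and odd residue degree. The extension is still inert and odd on $\varrho$. It is trivial on $E$ by Step 1. This proves the claim, and shows in particular that $\sqrt d\notin E$.

\subsubsection*{Step 3} Let $\pi\in E[z]$ be irreducible, and suppose that the $\pi$-adic valuation $v$ is inert. We claim that $v(\varrho)=0$.

Suppose not. If $p>0$, then $\deg\pi\leq nM<p$ by the degree bound. Let $L$ be the splitting field of $(u^2-d)\Delta_{n-1}\Delta_{n-2}$ over $E(z)$. Its degree divides $2(n!)^2$, so we are in the setting of Lemma~\ref{lem-key}. Extend $v$ to $L$. Since $v(\varrho)\neq0$, some root $\gamma$ of $\Delta_{n-1}$ has $v(\gamma-\mu_1)\neq v(\gamma-\mu_2)$. As $\mu_1-\mu_2$ is a unit, it follows that
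$$
v(\gamma-\mu)>0\qquad\text{for some }\mu\in\{\mu_1,\mu_2\}.
$$
By Lemma~\ref{lem-minors}(2), Lemma~\ref{lem-key} applies to $f=\gamma-\mu$ and $w=B(\gamma)$. Thus $v(\gamma-\mu)\leq1$.

Next, let $\gamma'\neq\gamma$ be a root of $\Delta_{n-1}\Delta_{n-2}$. We show that
\begin{equation}\label{eq-others}
v(\gamma'-\mu)=0.
\end{equation}
By Lemma~\ref{lem-minors}(3) and Lemma~\ref{lem-key}(2), the integer $e\,v(\gamma'-\mu)$ is zero in $E$. This suffices if $p=0$. If $p>0$, note that $\gamma'-\mu$ is a root of $\Delta_i(u+\mu)$ with $i\in\{n-1,n-2\}$. By the degree bound, the coefficients of this monic polynomial have valuation $\geq-nM$, and its constant term, which is non-zero, has valuation $\leq nM$. So $|v(\gamma'-\mu)|\leq n^2M$, whence $|e\,v(\gamma'-\mu)|<p$. This proves \eqref{eq-others}.

By \eqref{eq-others}, $\gamma$ is the only root of $\Delta_{n-1}$ with $v(\gamma-\mu)>0$. Hence $\gamma$ lies in the decomposition field $L'\subset L$ of $v$. On $L'$ the valuation has value group $\Z$ and is inert, and in particular $v(\gamma-\mu)=1$. It follows that $v(\Delta_n(\gamma))=1$, while \eqref{eq-others} gives $v(\Delta_{n-2}(\gamma))=0$. By Lemma~\ref{lem-minors}(1), the norm $B_0(\gamma)^2-dB_1(\gamma)^2\in L'$ has valuation $1$. This contradicts \S\ref{sec-val}.

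\subsubsection*{Step 4} An irreducible polynomial in $E[z]$ whose valuation is not inert factors over $E(\sqrt d)$ into two conjugate polynomials, up to a constant. By Step 3 and unique factorization,
$$
\varrho=c\,(a^2-db^2)\qquad\text{with }c\in E^\times\text{ and }a,b\in E(z).
$$
So every inert valuation which is trivial on $E$ takes an even value on $\varrho$. This contradicts Step 2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}(1)]
Suppose $F=K(z)$ as Poisson fields. The rank of the bracket is $2N=n^2-n+2m$, so $K$ has transcendence degree $n-1$ over $k$. This contradicts Proposition~\ref{pro-obstruction} with $\kappa=k$.
\end{proof}

\section{Reduction modulo $p$}\label{sec-modp}

Here we prove Theorem~\ref{thmC}(2). Let $\g=\su_n(d)$ over $k$, and suppose that \eqref{eq-stable} holds. Write $Z(\g)=k[c_1,\ldots,c_{n-1}]$ and put
$$
R=U(\g)\otimes A_m(k),\qquad S=A_N(k[c_1,\ldots,c_{n-1}]),
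$$
so that $\Frac R=\Frac S$. We use the basis of $\g$ consisting of the $\sqrt d\,(E_{ii}-E_{i+1,i+1})$ together with $E_{ij}-\epsilon_i\epsilon_jE_{ji}$ and $\sqrt d\,(E_{ij}+\epsilon_i\epsilon_jE_{ji})$ for $i<j$. Its structure constants lie in $\Z[d]$. Thus $R$ and $S$ have standard generators and PBW bases, and they have forms $R_\Lambda$ and $S_\Lambda$ over any $\Z[d]$-algebra $\Lambda$.

\subsection{Choice of primes}
By the Ore condition, we can choose non-zero $Q\in S$ and $Q'\in R$ such that $Qr\in S$ for every generator $r$ of $R$, and $Q's\in R$ for every generator $s$ of $S$. We can also write $Q'=P_1^{-1}P_2$ with $P_1,P_2\in S$, and $Q=P_3^{-1}P_4$ with $P_3,P_4\in R$. Let $m_0\geq 1$ bound the degrees in the $x_i,\partial_i$ of $Q$ and of all the $Qr$.

Let $\Lambda\subset k$ be the ring generated by $1/2$, by $d^{\pm1}$, and by the non-zero coefficients of the finitely many elements $Q,Q',Qr,Q's,P_i$ together with their inverses. Then $R$ and $S$ have the same skew field of fractions already over $\Frac\Lambda$, and hence over every extension of this field.

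\begin{lem}\label{lem-primes}
For infinitely many primes $p$ there is an embedding $\Lambda\hookrightarrow\Z_p$ under which $d$ is a non-square modulo $p$.
\end{lem}

\begin{proof}
After inverting one element, $\Lambda$ is \'etale over a polynomial ring $\Z[t_1,\ldots,t_s]$. The double cover of $\operatorname{Spec}\Lambda$ given by $\sqrt d$ is \'etale and connected. By the Chebotarev theorem for schemes of finite type over $\Z$ \cite[Theorem 7]{Se}, the closed points at which $d$ is a non-square have density $1/2$. The closed points whose residue field is not a prime field have density zero. So for infinitely many $p$ there is a map $\Lambda\to\Fp$ sending $d$ to a non-square. By Hensel's lemma it lifts to a map $\Lambda\to\Z_p$ which sends the $t_i$ to algebraically independent elements. Such a map is injective.
\end{proof}

Fix such an embedding with $p>n$. The rings $R_{\Fp}$ and $S_{\Fp}$ are domains. Therefore the $p$-adic orders on $R_{\Z_p}$ and $S_{\Z_p}$ extend to two discrete valuations on $\Frac R_{\Q_p}=\Frac S_{\Q_p}$. Let $V_R$ and $V_S$ be their valuation rings. The residue skew fields are $\Frac R_{\Fp}$ and $\Frac S_{\Fp}$.

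For $y\in\g_{\Fp}$ put $\xi(y)=y^{[p]}-y^p\in U(\g_{\Fp})$. The $\xi(y)$ and the $p$-th powers of the generators of $A_m$ generate a central polynomial subalgebra $R_0\subset R_{\Fp}$, over which $R_{\Fp}$ is free of rank $p^{\dim\g+2m}$. Similarly, $S_{\Fp}$ is free of finite rank over its centre $\Fp[c,z]$, where $z_i=x_i^p$ and $z_{N+i}=\partial_i^p$.

\begin{lem}\label{lem-same}
We have $V_R=V_S$. In particular, $\Frac R_{\Fp}=\Frac S_{\Fp}$.
\end{lem}

\begin{proof}
By the choice of $\Lambda$, the elements $Q$ and $Q'$ are units in both $V_R$ and $V_S$. Hence $R_{\Z_p}\subset V_S$, and the image of the induced map $\phi:R_{\Fp}\to\Frac S_{\Fp}$ generates the target as a skew field. So the target is finite over the central subfield $\Frac\phi(R_0)$, which must have transcendence degree $2N+n-1$. This gives $2N+n-1\leq\dim\g+2m$, and exchanging $R$ and $S$ gives equality.

Thus $\phi$ is injective on $R_0$. A non-zero ideal of $R_{\Fp}$ meets $R_0$ non-trivially, so $\phi$ is injective. It follows that every element of $R_{\Z_p}\setminus pR_{\Z_p}$ is a unit of $V_S$, and the two valuations coincide.
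\end{proof}

\subsection{The bracket on the centre}
Put $K=\Fp(c_1,\ldots,c_{n-1})$. The centre of the common residue skew field is $K(z)$. It contains $F=\Frac R_0$, and $[K(z):F]$ is a power of $p$. For $a,b\in K(z)$ with lifts $\tilde a,\tilde b\in V_R=V_S$, set
$$
\{a,b\}=p^{-1}[\tilde a,\tilde b]\mod p.
$$
This is a Poisson bracket on $K(z)$, independent of the lifts. It is $K$-bilinear because the $c_i$ lift to central elements. It is the standard bracket because $[x_i^p,\partial_i^p]\equiv p$ modulo $p^2$; see \cite{BK}. The same applies to the factor $A_m$ of $R$.

By a theorem of Kac and Radul \cite{KR}, on the $p$-centre of $U(\g_{\Fp})$ this bracket is given by
$$
\{\xi(y),\xi(y')\}=\xi([y,y']).
$$
We only need their theorem for $\fsl_n$, since $\g$ splits over the unramified quadratic extension of $\Z_p$. We conclude that $F\cong\Fp(\g^*_{\Fp}\times\mathbb{A}^{2m})$ as Poisson fields, and that $F\subset K(z)$ is a Poisson embedding of odd degree.

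\subsection{A uniform degree bound}

\begin{lem}\label{lem-degree}
For $y\in\g_{\Fp}$, write $\xi(y)=H_1/H_2$ with coprime $H_1,H_2\in K[z]$. Then $H_1$ and $H_2$ have degree $\leq3m_0$ in $z$.
\end{lem}

\begin{proof}
Put $A=A_N(K)$. Let $T$ be a finitely generated torsion left $A$-module with a good filtration $T_j$ for the total degree. Define its multiplicity $\ell(T)$ by
$$
\dim_KT_j=\ell(T)\,\frac{j^{2N-1}}{(2N-1)!}+O(j^{2N-2}).
$$
This is additive in short exact sequences, and $\ell(A/Aq)=\deg q$ for $q\neq0$. For $f\in\Frac A$ set $\ell(f)=\ell\bigl((A+Af)/A\bigr)$. Clearly $\ell(f+g)\leq\ell(f)+\ell(g)$. Also $\ell(fg)\leq\ell(f)+\ell(g)$, because $(A+Ag+Afg)/(A+Ag)$ is a quotient of $(A+Af)/A$.

Both $y$ and $y^{[p]}$ are linear combinations of our basis of $\g_{\Fp}$. So $Qy$ and $Qy^{[p]}$ lie in $A$ and have degree $\leq m_0$. In particular, $\ell(y)$ and $\ell(y^{[p]})$ are at most $m_0$, and therefore
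$$
\ell(\xi(y))\leq(p+1)m_0.
$$
On the other hand, $A$ is free over the factorial ring $K[z]$, so $(A+A\xi(y))/A\cong A/AH_2$. This module has multiplicity $p\deg_zH_2$. Hence $\deg_zH_2\leq2m_0$.

Finally, $\deg y$ and $\deg y^{[p]}$ are at most $m_0$, so $p(\deg_zH_1-\deg_zH_2)=\deg\xi(y)\leq pm_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}(2)]
Put $M=3m_0\dim\g$, which does not depend on $p$. By Lemma~\ref{lem-primes} we can take $p>2n^2(n!)^2M$. Apply Lemma~\ref{lem-degree} to a basis of $\g_{\Fp}$ and multiply the denominators. We see that the embedding $F\subset K(z)$ satisfies both conditions of Proposition~\ref{pro-obstruction} with $\kappa=\Fp$. This is a contradiction.
\end{proof}

\section{Classification of forms}

We now prove Theorem~\ref{thmA}. Note that \eqref{eq-stable} is preserved by extension of the ground field.

\subsection{Absolutely simple algebras}
Let $\g$ be absolutely simple and non-split, and suppose that the conjecture holds for $\g$. By Theorem~\ref{thmB}, $\g$ is quasi-split. It is therefore an outer form, of type $\mathsf{A}_{n-1}$ $(n\geq3)$, $\mathsf{D}_n$ $(n\geq4)$ or $\mathsf{E}_6$. The first case is excluded by Theorem~\ref{thmC}. In the other two cases the conjecture fails for $\g\otimes\bar k$ by \cite{Pr}. This proves part (1).

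\subsection{Semisimple algebras of type $\mathsf{A}$}
Write $\g=\prod_i\g_i$, where each $\g_i$ is absolutely simple of type $\mathsf{A}$ over a finite extension $k_i$ of $k$.

Suppose first that the conjecture holds for $\g$. By Theorem~\ref{thmB} each $\g_i$ is quasi-split, and we must show that it is split over $k_i$. We have $\g\otimes_kk_i=\g_i\times\g'$ with $\g'$ quasi-split. Let $\h'$ be the abstract Cartan algebra of $\g'$ and put $l=k_i(\h'^*)$. Extend the centre of $\Frac U(\g_i\times\g')$ along $Z(\g')\subset S(\h')$. By Lemma~\ref{lem-tilde} applied to $\g'$, the result is
$$
\Frac\bigl(U(\g_i\otimes l)\otimes_lA_{m}(l)\bigr)
$$
for some $m$. So $\g_i\otimes l$ is stably Weyl over $l$, and it is split by Theorem~\ref{thmC}. As $l$ is purely transcendental over $k_i$, the algebra $\g_i$ is split.

Conversely, let $\g=\prod_i\fsl_{n_i}(k_i)$, and let $l/k$ be a finite Galois extension which splits all the $k_i$. Then $U(\g)\otimes l$ is a tensor product of copies of the algebras $U(\fsl_{n_i}(\Q))\otimes l$, and the Galois group acts by permuting the copies and by its action on $l$. The proof of the conjecture for $\fsl_n$ in \cite{GK66} is valid over $\Q$, so we may fix Weyl generators in each $\Frac U(\fsl_{n_i}(\Q))$. Their copies span a Galois stable $l$-subspace of $(\Frac U(\g))\otimes l$, on which the commutator is a symplectic form. A Darboux basis of its Galois invariants defines an embedding $\Frac A_N(K_\g)\hookrightarrow\Frac U(\g)$. This embedding becomes an isomorphism after tensoring with $l$, so it is an isomorphism. This proves part (2). \qed

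\end{document}
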